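\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\LL}{{\cal L}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Cone}{{\cal C}}
\newcommand{\m}{{\bf m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{Polyhedral tori, finite propagation speed\\ and determinants of Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the Klochko--Kokotov formula for the determinant of the Laplacian on a
polyhedral surface of genus one, with arbitrary conical angles. We join the conical metric to the
smooth flat one by an explicit path, and replace the heat operator by a function of the Laplacian whose kernel
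vanishes on the diagonal away from the vertices. Every step is then an exact identity. The proof needs no
gluing formula, no Polyakov formula, no asymptotic expansion and no formula for the heat kernel of a cone.
The only spectral computation we quote is that of Ray and Singer for the smooth flat torus.

\section{Introduction}

A closed oriented surface glued from Euclidean triangles is a Riemann surface with a conformal metric,
flat everywhere except at finitely many conical points. By Troyanov's theorem \cite{Tro}, the positions
and the angles of these points can be prescribed freely, subject to the Gauss--Bonnet relation. The spectrum of
such a surface is rarely known, but the $\zeta$-regularized determinant of its Laplacian can be found in closed
form. For smooth flat tori this was done by Ray and Singer \cite{RS}, and for all polyhedral tori by Klochko and
Kokotov \cite{KK}. The goal of this paper is to give a simpler proof of the latter result, Theorem~\ref{MT} below.

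The proofs known to us are of two kinds. The original one removes the conical points by means of the
Burghelea--Friedlander--Kappeler gluing formula \cite{BFK}, which has to be extended to conical metrics for
this purpose, and then applies Polyakov's formula to the smoothed metric. Regularity of the $\zeta$-function
at the origin is taken from the singular spectral asymptotics of \cite{Ch,BS}. The comparison formulas of
Kokotov \cite{Kok} and Kalvin \cite{Kal}, which hold in any genus and give explicit constants, also rest on gluing.

The second approach is variational. It goes back to the partly heuristic work of Aurell and Salomonson
\cite{AS1,AS2}, and was made rigorous by Kokotov and Korikov \cite{KoKo0,KoKo1}; the torus is treated in the
last section of \cite{KoKo1}. These authors vary the positions and the angles of the conical points.
They use perturbation theory for singular elliptic problems, a parametrix for the resolvent near a vertex,
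and asymptotics derived from Carslaw's contour integral for the heat kernel of a cone.

Our proof is of the second kind, and \cite{KoKo1} is the closest earlier work. From
\cite{AS1,AS2,KoKo0,KoKo1} we take the idea that the variation of the determinant is concentrated at the
vertices, where rotational symmetry reduces it to two terms. Three changes remove the hard analysis.
\begin{itemize}
\item The conical points never move. We use only the path $e^{2\tau\varphi}|dz|^2$, $0\le\tau\le1$, which is
the usual path in proofs of Polyakov's formula for smooth metrics (cf.\ \cite{OPS}). Along it the inverse
Laplacians form a $C^1$ family of Hilbert--Schmidt operators in one fixed space, so individual eigenvalues
and eigenfunctions need not be followed.
\item We regularize with a function whose Fourier transform has compact support, a device of
Cheeger, Gromov and Taylor \cite{CGT}. Localization at the vertices is then exact, and there are no remainders
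to estimate.
\item The contribution of a cone is never computed from its kernel. Rescaling the coordinate $z$ determines it up to
one number, and this number is read off from the cone ${\mathbb C}/\{\pm1\}$.
\end{itemize}
Apart from the Ray--Singer formula, we use only textbook facts: the spectral theorem, the Sobolev and
Poincar\'e inequalities, and interior elliptic regularity.

\section{Flat conical metrics on tori}

\subsection{A path of metrics}

Let $\LL={\mathbb C}/\Lambda$, where for the moment $\Lambda$ is any lattice, and let $z=x+iy$ be the coordinate
on ${\mathbb C}$. Let $P_1,\dots,P_N\in\LL$ be distinct points, and let $\beta_1,\dots,\beta_N>-1$ satisfy
$\sum\beta_k=0$. A flat conformal metric with conical angles $2\pi(1+\beta_k)$ at $P_k$ has the form
$\m=e^{2\varphi}|dz|^2$, where $\varphi$ is harmonic away from the $P_k$ and
$$\varphi=\beta_k\log|z-P_k|+h_k(z)\quad\text{near }P_k,\qquad h_k\text{ harmonic}.$$
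We call $\beta_k$ the order of $P_k$ and put $c_k=h_k(P_k)$. Such a metric exists for all these data: take
$\varphi=-2\pi\sum\beta_kG(z-P_k)+{\rm const}$, where $G(z)=-\frac1{2\pi}\log|z|+O(1)$ is the Green function
of $(\LL,|dz|^2)$ with zero mean. In particular, every $\beta>-1$ occurs as an order on some torus.

For $0\le\tau\le1$ put
$$\rho_\tau=e^{2\tau\varphi},\qquad \m_\tau=\rho_\tau|dz|^2,\qquad dA_\tau=\rho_\tau\,dx\,dy,\qquad
A_\tau=\Area(\LL,\m_\tau).$$
The metric $\m_\tau$ is flat and conical, of orders $\tau\beta_k$ at the same points $P_k$. Fix $p>1$ such that
$p\beta_k>-1$ for all $k$. Since $(1+|\varphi|)(1+e^{2\varphi})\in L^p(\LL)$, dominated convergence shows that
$\tau\mapsto\rho_\tau$ is a $C^1$ map to $L^p(\LL)$, with derivative $2\varphi\rho_\tau$.

\subsection{Distinguished local parameters}\label{dist}

Let $\Cone_\beta=({\mathbb C},|w|^{2\beta}|dw|^2)$ be the infinite cone of order $\beta$. A holomorphic parameter
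$w_k$ centred at $P_k$ is {\it distinguished} for $\m_\tau$ if $\m_\tau=|w_k|^{2\tau\beta_k}|dw_k|^2$. It is unique
up to a factor of modulus one \cite{Tro}. If $P_k=0$ and $H$ is holomorphic with $\Re H=h_k$, one can take
\begin{equation}\label{wk}
w_k=z\left((1+\tau\beta_k)\int_0^1\xi^{\tau\beta_k}e^{\tau H(\xi z)}\,d\xi\right)^{1/(1+\tau\beta_k)},
\end{equation}
as one sees by differentiating $w_k^{1+\tau\beta_k}$. Thus $\log|w_k'(0)|=\tau c_k/(1+\tau\beta_k)$, and so
\begin{equation}\label{phiw}
\varphi=\beta_k\log|w_k|+\tilde h_k(w_k),\qquad \tilde h_k\text{ harmonic},\qquad
\tilde h_k(0)=\frac{c_k}{1+\tau\beta_k}.
\end{equation}
For the metric $\m=\m_1$ we define
\begin{equation}\label{fk}
{\bf f}_k=\frac{dz}{dw_k}\Big|_{w_k=0},\qquad\text{so that}\qquad \log|{\bf f}_k|=-\frac{c_k}{1+\beta_k}.
\end{equation}

The parameter (\ref{wk}), and the metric away from the $P_k$, depend continuously on $\tau$. By compactness there are
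numbers $\delta>\delta'>0$ and disjoint disks $D_k\ni P_k$, all independent of $\tau$, with the following properties.
The $\m_\tau$-ball of radius $2\delta$ about $P_k$ lies in $D_k$, and $w_k$ identifies it with the ball of radius
$2\delta$ about the tip of $\Cone_{\tau\beta_k}$. If $B_k$ denotes the concentric ball of radius $\delta$, then
the $\m_\tau$-ball of radius $\delta'$ about any point outside $\bigcup B_k$ is a Euclidean disk.

\section{Determinants of Laplacians on polyhedral tori}

\subsection{The determinant and the main theorem}

Let $\Delta^\m$ be the Friedrichs extension of the nonnegative Laplacian $-4e^{-2\varphi}\partial_z\partial_{\bar z}$
from $C_0^\infty(\LL\setminus\{P_1,\dots,P_N\})$. We work with real functions. The quadratic form of $\Delta^\m$ is the
Dirichlet integral $\int|\nabla u|^2dx\,dy$, which does not involve $\varphi$. Since $e^{2\varphi}\in L^p$, the Sobolev
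and Poincar\'e inequalities show that the form norm is equivalent to the norm of the usual space $H^1(\LL)$.
Points have zero capacity, so the form domain is all of $H^1(\LL)$. This space embeds compactly in every $L^n$,
$n<\infty$, and hence in $L^2(\LL,\m)$. Therefore the spectrum is discrete,
$0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. One sets
$$\zeta(s)=\sum_{j\ge1}\lambda_j^{-s},\qquad \det\Delta^\m=\exp\{-\zeta'(0)\}.$$
The convergence of the series for large $\Re s$ and its continuation to $s=0$ will come out of the proof.

\begin{theorem}[Klochko--Kokotov \cite{KK}]\label{MT}
Let $\Lambda={\mathbb Z}+\sigma{\mathbb Z}$, $\Im\sigma>0$, and let $\m$ be a flat conformal metric on $\LL$ with conical
points of orders $\beta_1,\dots,\beta_N>-1$, $\sum\beta_k=0$. Then
\begin{equation}\label{main}
\det\Delta^\m=C\;\Im\sigma\;\Area(\LL,\m)\,|\eta(\sigma)|^4\prod_{k=1}^N|{\bf f}_k|^{-\beta_k/6},
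\end{equation}
where $\eta$ is Dedekind's function and $C$ depends only on $\beta_1,\dots,\beta_N$.
\end{theorem}

\begin{remark}{\rm
For this lattice $dz$ is the normalized holomorphic differential, so the numbers (\ref{fk}) are those of \cite{KK}.
Points of order zero affect neither side of (\ref{main}), and we discard them.}
\end{remark}

\subsection{Proof of the main theorem}

We differentiate a truncated version of $\log\det\Delta^{\m_\tau}$ (Lemma~\ref{var}), show that the derivative is
concentrated at the vertices (Lemma~\ref{loc}), and check that the truncation changes $\log\det$ only by a term
independent of the positions of the vertices and of the torus (Lemma~\ref{det}). The lattice stays
arbitrary until the last line of the proof.

Fix an even Schwartz function $F$ such that
\begin{equation}\label{F}
F(\xi)=\int_{-1}^1\hat F(r)\cos(r\xi)\,dr,\quad \hat F\in C_0^\infty(-1,1),\qquad F(0)=1,\qquad
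\int_0^\infty \xi F(\xi)\,d\xi=0.
\end{equation}
If a real $F_0$ has the first two properties, then $F(\xi)=\frac13(4F_0(\xi)-F_0(\xi/2))$ has all three.
Let $\lambda_j$ and $u_j$ be the eigenvalues and orthonormal eigenfunctions of $\Delta^{\m_\tau}$. For $t,\epsilon>0$ put
$$q_t=\sum_{j\ge0}F(t\sqrt{\lambda_j})\,u_j^2,\qquad
S_\epsilon(\tau)=\sum_{j\ge1}\int_\epsilon^\infty F(t\sqrt{\lambda_j})\,\frac{dt}{t}.$$
The dependence of $\lambda_j$, $u_j$ and $q_t$ on $\tau$ is not shown in the notation.

\subsubsection{Variation along the path}

\begin{lemma}\label{var}
One has $\sum_{j\ge1}\lambda_j^{-2}<\infty$. For every $\epsilon>0$ the functions $q_\epsilon$ and $\varphi q_\epsilon$
are integrable with respect to $dA_\tau$, the function $S_\epsilon$ is $C^1$ on $[0,1]$, and
\begin{equation}\label{dS}
\frac{d}{d\tau}\bigl(2S_\epsilon(\tau)+\log A_\tau\bigr)=2\int_\LL\varphi\,q_\epsilon\,dA_\tau .
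\end{equation}
For bounded measurable $\psi$ the integral $\int_\LL\psi q_\epsilon\,dA_\tau$ is continuous in $\tau$.
\end{lemma}

\noindent{\bf Proof.}
Let $\HH$ be $H^1(\LL)$ modulo constants, with the Dirichlet inner product. Let $\langle u\rangle_\tau$ be the mean
of $u$ with respect to $dA_\tau$. For $\omega\in L^p(\LL)$ define a bounded symmetric operator $T_\tau[\omega]$ in $\HH$ by
$$(T_\tau[\omega]u,v)_\HH=\int_\LL\omega\,(u-\langle u\rangle_\tau)(v-\langle v\rangle_\tau)\,dx\,dy .$$
Let $e_i$ be the nonconstant eigenfunctions of the smooth flat torus, chosen orthonormal in $\HH$. Then
$\sum e_i(z)e_i(z')=G(z-z')$ in $L^2(\LL\times\LL)$. So the Hilbert--Schmidt norm $\|\cdot\|_2$ satisfies
$$\|T_0[\omega]\|_2^2=\sum_{i,l}\Bigl(\int\omega e_ie_l\Bigr)^2=\iint G(z-z')^2\omega(z)\omega(z')
\le{\rm const}\,\|\omega\|_{L^p}^2,$$
because $G\in L^n$ for all $n<\infty$. (The computation is made for bounded $\omega$, and the estimate extends by density.)
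The difference $T_\tau[\omega]-T_0[\omega]$ is a sum of three operators of rank at most one, which depend on $\tau$ only through
the $C^1$ family of functionals $u\mapsto\langle u\rangle_\tau-\langle u\rangle_0$ on $\HH$. Hence $T_\tau$ is a $C^1$ family of
bounded linear maps from $L^p$ to the Hilbert--Schmidt class. Thus $K_\tau=T_\tau[\rho_\tau]$ is $C^1$ in the
Hilbert--Schmidt norm, and
$$\dot K_\tau=2\,T_\tau[\varphi\rho_\tau];$$
the derivatives of the means drop out because $\int(u-\langle u\rangle_\tau)\,dA_\tau=0$. The vectors $\lambda_j^{-1/2}u_j$,
$j\ge1$, form an orthonormal basis of $\HH$, and $K_\tau u_j=\lambda_j^{-1}u_j$. In particular, $\sum\lambda_j^{-2}<\infty$.

Let $[0,R]$ contain the spectra of all $K_\tau$, and let $g\in C^2[0,R]$, $g(0)=g'(0)=0$. Then $g'(K_\tau)$ is continuous
in the Hilbert--Schmidt norm, and
\begin{equation}\label{trace}
\frac{d}{d\tau}\Tr g(K_\tau)=\Tr\bigl(g'(K_\tau)\dot K_\tau\bigr).
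\end{equation}
Indeed, for polynomials this follows from the product rule and cyclicity of the trace. For general $g$, approximate $g''$
uniformly by polynomials and use the bounds $|\Tr g(K)|\le\|g''\|_\infty\|K\|_2^2$ and $\|g'(K)\|_2\le\|g''\|_\infty\|K\|_2$.

Take $g(\mu)=\int_{\epsilon/\sqrt\mu}^\infty F(t)\,dt/t$, which vanishes to infinite order at $\mu=0$. Then
$\Tr g(K_\tau)=S_\epsilon(\tau)$ and $2\mu g'(\mu)=F(\epsilon/\sqrt\mu)$. If $\psi$ is bounded or $\psi=\varphi$,
computing the trace in the above basis gives
\begin{equation}\label{psi}
2\Tr\bigl(g'(K_\tau)T_\tau[\psi\rho_\tau]\bigr)=\sum_{j\ge1}F(\epsilon\sqrt{\lambda_j})\int\psi u_j^2\,dA_\tau
=\int\psi q_\epsilon\,dA_\tau-\langle\psi\rangle_\tau .
\end{equation}
Everything converges absolutely, since $\int|\psi|u_j^2\,dA_\tau\le\|T_\tau[|\psi|\rho_\tau]\|\,\lambda_j$ and $F$ decays
rapidly. The left side of (\ref{psi}) is continuous in $\tau$, which proves the last claim. For $\psi=\varphi$ it equals
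$S_\epsilon'(\tau)$ by (\ref{trace}). Since $2\langle\varphi\rangle_\tau=\frac{d}{d\tau}\log A_\tau$, we get (\ref{dS}). $\Box$

\subsubsection{Finite propagation speed}

Let $X$ be a flat conical torus or an infinite cone, with Friedrichs Laplacian $\Delta$. The operator
$\Delta^nF(t\sqrt\Delta)$ is bounded for every $n$. By interior elliptic regularity, $F(t\sqrt\Delta)$ therefore has a kernel
which is smooth away from the conical points. On $(\LL,\m_\tau)$ the diagonal of this kernel is $q_t$. We write $q_t$ for
the diagonal on any $X$, and $q_t^\beta$ when $X=\Cone_\beta$. The next lemma is a standard consequence of the
finite speed of waves (cf.\ \cite{CGT}); we include the proof to show that conical points do no harm.

\begin{lemma}\label{loc}
Let $P\in X$ be a nonconical point and let $R>t$. Then $q_t(P)$ depends only on the isometry class of the ball $B(P,R)$
with its marked centre. If this ball is a Euclidean disk, then $q_t(P)=0$.
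\end{lemma}

\noindent{\bf Proof.}
Let $v$ be smooth and supported in a disk $B(P,r_0)$ free of conical points, with $r_0<R-t$. Put
$u(r)=\cos(r\sqrt\Delta)v$ and $d={\rm dist}(\cdot,P)$. Choose a smooth nondecreasing function $\theta$ which is zero on
$(-\infty,r_0]$, positive beyond $r_0$, and constant near $+\infty$. Multiplication by a bounded Lipschitz function preserves the
form domain, so we may test the equation $u_{rr}=-\Delta u$ against $\theta(d-r)u_r$. As $|\nabla d|\le1$, this gives
$$\frac{d}{dr}\int\theta(d-r)\bigl(u_r^2+|\nabla u|^2\bigr)dA
=-\int\theta'(d-r)\bigl(u_r^2+|\nabla u|^2+2u_r\nabla d\cdot\nabla u\bigr)dA\le0 .$$
The integral on the left vanishes at $r=0$, hence for all $r\ge0$. So $u(r)$ is supported in $\{d\le r_0+|r|\}$.

For $|r|\le t$ this set is a compact subset of $B(P,R)$. If another surface contains an isometric ball, then $u(r)$, carried over
and extended by zero, is a finite energy solution of the wave equation there. By uniqueness it is the solution with the
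same initial data. Hence
$$F(t\sqrt\Delta)v=\int_{-1}^1\hat F(r)\,u(tr)\,dr$$
is the same on both surfaces, and the two kernels agree near $(P,P)$. Finally, on the plane the Fourier transform and (\ref{F}) give
$q_t=\frac1{2\pi}\int_0^\infty F(t\xi)\,\xi\,d\xi=0$. $\Box$

\medskip
On the cone $\Cone_\beta$ the function $q_t^\beta$ is invariant under rotations. By Lemma~\ref{loc} it vanishes
at distance greater than ${\rm const}\cdot t$ from the tip, with a constant locally bounded in $\beta$. Applying
the lemma to the balls of Section~\ref{dist}, we see that for every sufficiently small $\epsilon$, all $t\le\epsilon$ and all
$\tau\in[0,1]$,
\begin{equation}\label{exact}
q_t=0\ \text{ outside }\ \bigcup B_k,\qquad q_t=q_t^{\tau\beta_k}(w_k)\ \text{ in }B_k,\qquad
{\rm supp}\,q_t^{\tau\beta_k}\subset w_k(B_k).
\end{equation}
Such an $\epsilon$ will be called {\it admissible} for $(\LL,\m)$.

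\begin{corollary}\label{b}
The number $b(\beta)=\int_{\Cone_\beta}q_t^\beta\,dA$ is finite, independent of $t$, and continuous in $\beta>-1$. Moreover,
$b(0)=0$ and $b(-1/2)=1/8$.
\end{corollary}

\noindent{\bf Proof.}
The dilations of the cone carry the measures $q_t^\beta dA$, $t>0$, to one another, so $t$ plays no role. Every $\beta\ne0$ occurs
as some $\beta_k$, and $b(\tau\beta_k)=\int_{D_k}q_\epsilon\,dA_\tau$ by (\ref{exact}). Finiteness and continuity thus follow from
Lemma~\ref{var}. The cone $\Cone_0$ is the plane, so $b(0)=0$.

The cone $\Cone_{-1/2}$ is ${\mathbb C}/\{\pm1\}$, and its Friedrichs Laplacian is the Laplacian of the plane acting on even
functions. Let $\kappa(z-z')$ be the kernel of $F(t\sqrt\Delta)$ on the plane, so that $\kappa(0)=0$ and $\int\kappa=F(0)=1$. The
kernel on the cone is $\kappa(z-z')+\kappa(z+z')$. Hence $b(-1/2)=\frac12\int_{\mathbb C}\kappa(2z)\,dx\,dy=\frac18$. $\Box$

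\subsubsection{An exact formula for the determinant}

Put $b_\tau=\sum_kb(\tau\beta_k)$ and $M(s)=-\int_0^\infty \xi^{2s}F'(\xi)\,d\xi$. The function $M$ is holomorphic for
$\Re s>-1/2$, and $M(0)=1$.

\begin{lemma}\label{det}
The $\zeta$-function of $\Delta^{\m_\tau}$ extends meromorphically to $\Re s>-1/2$ and is regular at $0$, with
$\zeta(0)=b_\tau-1$. For every admissible $\epsilon$,
\begin{equation}\label{logdet}
\log\det\Delta^{\m_\tau}=-2S_\epsilon(\tau)+(b_\tau-1)\bigl(M'(0)-2\log\epsilon\bigr).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $\Theta(t)=\sum_{j\ge1}F(t\sqrt{\lambda_j})=\int q_t\,dA_\tau-1$. This function decays rapidly as $t\to\infty$, and by
(\ref{exact}) it equals $b_\tau-1$ for $t\le\epsilon$. For $\Re s>2$, sum the identity
$M(s)\lambda_j^{-s}=2s\int_0^\infty t^{2s-1}F(t\sqrt{\lambda_j})\,dt$ over $j\ge1$. The result is
$$M(s)\zeta(s)=(b_\tau-1)\epsilon^{2s}+2s\int_\epsilon^\infty t^{2s-1}\Theta(t)\,dt .$$
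The right side is entire. Its value and its derivative at $s=0$ give the two formulas. $\Box$

\subsubsection{Completion of the proof}

Write $Z(\m)=\log\bigl(\det\Delta^\m/\Area(\LL,\m)\bigr)$ and let $\epsilon$ be admissible. Since $b_0=0$,
formulas (\ref{logdet}) and (\ref{dS}) give
\begin{equation}\label{Z1}
Z(\m)-Z(|dz|^2)=-2\int_0^1\!\!\int_\LL\varphi\,q_\epsilon\,dA_\tau\,d\tau+b_1\bigl(M'(0)-2\log\epsilon\bigr).
\end{equation}
By (\ref{exact}), the measure $q_\epsilon dA_\tau$ lives on the balls $B_k$, and on $B_k$ it is invariant under rotations of $w_k$.
So (\ref{phiw}) and the mean value property of $\tilde h_k$ yield
\begin{equation}\label{Z2}
\int_\LL\varphi\,q_\epsilon\,dA_\tau=\sum_{k=1}^N\frac{b(\tau\beta_k)}{1+\tau\beta_k}\,c_k
+\sum_{k=1}^N\beta_k\int_{\Cone_{\tau\beta_k}}\log|w|\;q_\epsilon^{\tau\beta_k}\,dA .
\end{equation}
The second sum depends only on $\tau$, $\epsilon$ and the orders $\beta_k$. It is continuous in $\tau$, because the other two terms
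of (\ref{Z2}) are. Substituting (\ref{Z2}) in (\ref{Z1}) and using (\ref{fk}), we get
\begin{equation}\label{Z3}
Z(\m)-Z(|dz|^2)+\sum_{k=1}^Na(\beta_k)\log|{\bf f}_k|=\gamma,\qquad
a(\beta):=-2(1+\beta)\int_0^1\frac{b(\tau\beta)}{1+\tau\beta}\,d\tau,
\end{equation}
where $\gamma$ depends only on $\beta_1,\dots,\beta_N$ and $\epsilon$. The left side does not involve $\epsilon$, and any two conical
tori have a common admissible $\epsilon$. Hence $\gamma$ depends only on $\beta_1,\dots,\beta_N$.

It remains to find the continuous function $a$. Apply (\ref{Z3}) to the same surface $(\LL,\m)$, now presented as
${\mathbb C}/2\Lambda$ with the coordinate $2z$. The term $Z(\m)$ is unchanged and every ${\bf f}_k$ is doubled. The term $Z(|dz|^2)$ is
unchanged as well: a smooth flat torus has $\zeta(0)=-1$ by Lemma~\ref{det}, so its determinant scales like its area. Therefore
$$\sum_{k}a(\beta_k)=0\qquad\text{whenever}\qquad\sum_k\beta_k=0,\quad \beta_k>-1.$$
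Given rational numbers $\beta>0>\beta'>-1$, choose positive integers $n,n'$ with $n\beta+n'\beta'=0$, and take $n$ points of
order $\beta$ and $n'$ points of order $\beta'$. This gives $a(\beta)/\beta=a(\beta')/\beta'$. By continuity, $a(\beta)=\ell\beta$ for some
constant $\ell$. The definition of $a$ now reads
$$\int_0^\beta\frac{b(\xi)}{1+\xi}\,d\xi=-\frac{\ell\beta^2}{2(1+\beta)},$$
and differentiation gives
\begin{equation}\label{cheeger}
b(\beta)=\frac\ell2\left(\frac1{1+\beta}-(1+\beta)\right).
\end{equation}
Since $b(-1/2)=1/8$, we have $\ell=1/6$. Thus, for every lattice,
\begin{equation}\label{comp}
\frac{\det\Delta^\m}{\Area(\LL,\m)}=e^{\gamma}\,\frac{\det\Delta^{|dz|^2}}{\Area(\LL,|dz|^2)}\prod_{k=1}^N|{\bf f}_k|^{-\beta_k/6}.
\end{equation}
For $\Lambda={\mathbb Z}+\sigma{\mathbb Z}$ one has $\Area(\LL,|dz|^2)=\Im\sigma$. The Ray--Singer formula \cite{RS}, a form of Kronecker's limit
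formula, states that
$$\det\Delta^{|dz|^2}=C_0\,(\Im\sigma)^2|\eta(\sigma)|^4$$
with an absolute constant $C_0$. So (\ref{comp}) is (\ref{main}) with $C=C_0e^\gamma$. $\Box$

\section{Summary and outlook}

Formula (\ref{main}) follows from one differentiation of a trace, the finite speed of waves, the mean value property and
one rescaling. The argument also recovers two facts that other proofs take as input. One is the regularity of $\zeta$ at the
origin. The other is Cheeger's value \cite{Ch} of the contribution of a conical point: by Lemma~\ref{det} and (\ref{cheeger}),
$$\zeta(0)=-1+\frac1{12}\sum_{k=1}^N\left(\frac1{1+\beta_k}-(1+\beta_k)\right).$$

As in \cite{KK}, the constant $C$ is not evaluated; explicit expressions can be obtained from \cite{Kok,Kal,KoKo1}. In other genera the
path $\m_0^{1-\tau}\m_1^\tau$ joining two conformal flat conical metrics again consists of flat conical metrics. We expect the same
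method to give the comparison formula of \cite{Kok}, but do not pursue this here.

\end{document}
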